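\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}

\title[The effective hyperbolic isogeny theorem]{A simple proof of the effective hyperbolic isogeny theorem}
\author{Claude}
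\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar bounded the Faltings height of a curve $Y$ sharing a finite \'etale cover with a given hyperbolic curve $X$ over $\Qbar$. We prove his theorem by expanding the differentials of $Y$ at one point, with no arithmetic intersection theory and no Green functions. The resulting bound is linear in the Belyi degree of $X$ and cubic in the Euler characteristic of $Y$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns heights in an isogeny class of hyperbolic curves. Let $X$ be the complement of $r$ points in a smooth projective curve $\overline X$ of genus $g_X$ over $\Qbar$. It is \emph{hyperbolic} when $e(X)=2-2g_X-r<0$. Two hyperbolic curves are \emph{isogenous} when some curve is a finite \'etale cover of both. By a theorem of Mochizuki \cite[Theorem A]{Mochi}, an isogeny class contains finitely many curves of each Euler characteristic.

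Write $h_{\Fal}(X)$ for the stable Faltings height of $\overline X$. A \emph{Belyi map} on $X$ is a finite morphism $\overline X\to\PP^1$ which is unramified outside $\{0,1,\infty\}$ and sends $\overline X\setminus X$ into this set. Such maps exist \cite{Belyi}, and $\deg_B(X)$ denotes their least degree. Javanpeykar \cite[Theorem 1.1]{J15} made Mochizuki's theorem effective by proving inequality \eqref{eq:old} below. Our purpose is to give a simpler proof, which also removes the exponential factor.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be isogenous hyperbolic curves over $\Qbar$. Then
\begin{equation}\label{eq:new}
h_{\Fal}(Y)\le g_Y^2\bigl(9\deg_B(X)+10^{11}|e(Y)|\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:old}
h_{\Fal}(Y)\le 10^{338}\,2^{14|e(X)|+14|e(Y)|}\bigl(e(X)e(Y)\deg_B(X)\bigr)^6 .
\end{equation}
\end{theorem}

As in \cite{J15}, we first construct a cover $C$ of $Y$ with a controlled Belyi map, and then deduce a bound for the height. In \cite{J15} the second step rests on the main theorem of \cite{J14}, which bounds $h_{\Fal}(C)$ through Arakelov intersection theory and the estimates of Merkl and Jorgenson--Kramer for Green functions and metrics. Faltings's isogeny inequality and Bost's lower bound for heights then lead from $C$ to $Y$. We replace all of this by the direct argument of Section \ref{sec:height}. At a point of $C$ above a primitive sixth root of unity, an integral differential of $Y$ has Taylor coefficients of bounded size and bounded denominator. The product formula then bounds $h_{\Fal}(Y)$.

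In the first step we keep Mochizuki's distinction between arithmetic and non-arithmetic curves. In place of Shimizu's volume formula and Odlyzko's discriminant bounds we use two elementary lemmas, and affine curves no longer need their own height estimate. Beyond textbook material, the proof uses only the three classical facts listed in Section \ref{sec:groups}, all of which are also used in \cite{J15}.

Several of the ideas come from earlier work. Bounding a height by a determinant of Taylor coefficients is a basic case of Bost's slope method \cite{Bost}, and Wronskians play this role in \cite{J14}. Lemma \ref{lem:der} is a variant of the $p$-adic estimates of Dwork--Robba \cite{DR} and Dwork--van der Poorten \cite{DP} (see also \cite{BB}); our proof uses Lenstra's trace argument \cite[Proposition 4.1.1]{J14}. Lemma \ref{lem:degree} is an explicit case of the arithmetic Margulis lemma of Fr\k{a}czyk--Hurtado--Raimbault \cite{FHR}, proved in the spirit of Chen--Hurtado--Lee \cite{CHL}. That lemma is combined with area bounds in \cite{FH} and \cite{CLM}. The packing argument in Lemma \ref{lem:orders} is modelled on the classical proof of the finiteness of class numbers.

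\subsection{Conventions}
Curves are smooth and connected, and $\Qbar$ is a subfield of $\CC$. We write $\HH$ for the upper half-plane, $\mathbf H$ for Hamilton's quaternions and $\ii=\sqrt{-1}$. Real matrices carry the Euclidean operator norm.

\section{Hyperbolic curves and Fuchsian groups}\label{sec:groups}

Let $X$ and $Y$ be isogenous hyperbolic curves over $\Qbar$. Uniformizing a common cover, we write $X(\CC)=\Gamma_X\backslash\HH$ and $Y(\CC)=\Gamma_Y\backslash\HH$, where $\Gamma_X,\Gamma_Y\subset\PSL_2(\RR)$ are torsion-free lattices whose intersection has finite index in both. The area of $Y(\CC)$ is $2\pi|e(Y)|$.

Let $G_X\subset\SL_2(\RR)$ be the preimage of the subgroup of $\Gamma_X$ generated by the squares. That subgroup has index at most $2^{|e(X)|+2}$, since $\Gamma_X$ is generated by $|e(X)|+2$ elements. Define $G_Y$ in the same way. We use the following facts.

\begin{itemize}
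\item[(A)] (Siegel \cite{Siegel}.) Every lattice in $\PSL_2(\RR)$ has coarea at least $\pi/21$.
\item[(B)] (Margulis \cite[Chapter IX]{Margulis}; see \cite[Section 2]{Mochi}.) A non-arithmetic lattice in $\PSL_2(\RR)$ has finite index in its commensurator.
\item[(C)] (Takeuchi \cite{Takeuchi}; see \cite[Sections 3.3 and 8.3]{MR}.) Suppose that $\Gamma_X$ is arithmetic. The traces of $G_X$ and those of $G_Y$ generate the same totally real number field $F\subset\RR$. Both groups span over $F$ the same quaternion algebra $A\subset\mathrm M_2(\RR)$, which is ramified at all other real places of $F$. The rings $R_X=\OO_F[G_X]$ and $R_Y=\OO_F[G_Y]$ are orders in $A$.
\end{itemize}

Put $T=16e(Y)^2$. A standard argument provides two small elements of $G_Y$.

\begin{lemma}\label{lem:pair}
After a simultaneous conjugation of $\Gamma_X$ and $\Gamma_Y$, there are $a,b\in G_Y$ with $\|a\|,\|b\|\le T$ and $\det(ab-ba)\neq0$.
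\end{lemma}

\begin{proof}
The function $\rho(z)=\min_{1\ne\gamma\in\Gamma_Y}d(z,\gamma z)$ is continuous on $Y(\CC)$ and tends to $0$ at the cusps. It therefore has a maximum, which we may assume is attained at $z=\ii$. Consider the finitely many $\gamma$ with $d(\ii,\gamma\ii)=\rho(\ii)$. If they all commuted, moving slightly away from their common axis or parabolic fixed point would increase $\rho$. So two of them, $\alpha$ and $\beta$, do not commute.

A disc of radius $\rho(\ii)/2$ embeds in $Y(\CC)$, whence $\cosh(\rho(\ii)/2)-1\le|e(Y)|$. Lifts of $\alpha$ and $\beta$ to $\SL_2(\RR)$ thus have norm $\exp(\rho(\ii)/2)\le4|e(Y)|$. Let $a$ and $b$ be their squares. Point stabilizers in $\Gamma_Y$ are cyclic, so $\alpha$ and $\beta$ share no fixed point in $\PP^1(\CC)$. Hence $a$ and $b$ share no eigenvector, which means that $\det(ab-ba)\ne0$.
\end{proof}

\section{Orders of isogenous arithmetic curves}\label{sec:orders}

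In this section $\Gamma_X$ is arithmetic, and we show that $R_X$ is close to a conjugate of $R_Y$. Let $a,b$ be as in Lemma \ref{lem:pair} and let $n=[F:\QQ]$, so that $A\otimes_\QQ\RR=\mathrm M_2(\RR)\times\mathbf H^{n-1}$.

\begin{lemma}\label{lem:degree}
We have $n\le50\log(4T)$.
\end{lemma}

\begin{proof}
Define $Q\in\ZZ[s]$ by
\[Q(2\cos\theta)=\prod_{0\le j<k\le8}\frac{\sin(k-j)\theta}{\sin\theta}.\]
It is monic of degree $84$, and its roots lie in $(-2,2)$. Hadamard's inequality for the Vandermonde determinant of the nine numbers $\exp(2\ii j\theta)$, $0\le j\le 8$, reads
\[(4-s^2)^{18}|Q(s)|\le9^{9/2}=3^9\qquad(s=2\cos\theta).\]
Now consider the non-zero algebraic integer
\[\xi=\det(ab-ba)^{18}\,Q(\tr a)\,Q(\tr b)\in\OO_F.\]
We have $|\xi|\le(4T^4)^{18}(2T+2)^{168}\le(4T)^{240}$. At any other real place $\sigma$ of $F$, the elements $a,b$ become unit quaternions, with traces $s,s'\in[-2,2]$. There $ab-ba$ is twice the cross product of their imaginary parts, so its reduced norm is at most $(4-s^2)(4-s'^2)/4$. It follows that $|\sigma(\xi)|\le(3/4)^{18}$, and so
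\[1\le|N_{F/\QQ}(\xi)|\le(4T)^{240}(3/4)^{18(n-1)}.\]
As $18\log(4/3)>5$, we get $n\le1+48\log(4T)\le 50\log(4T)$.
\end{proof}

\begin{lemma}\label{lem:orders}
There are $x\in A^\times$ and an integer $m\ge1$ such that
\[mR_X\subset xR_Yx^{-1}\qquad\text{and}\qquad\log\#(R_X/mR_X)\le3\cdot10^9|e(Y)|.\]
\end{lemma}

\begin{proof}
It suffices to obtain the inclusion with $m\le(4T)^{8n^2}$. Indeed, $R_X/mR_X$ has $m^{4n}$ elements, and Lemma \ref{lem:degree} then gives
\[4n\log m\le32n^3\log(4T)\le4\cdot10^6\bigl(2\log(8|e(Y)|)\bigr)^4\le3\cdot10^9|e(Y)|,\]
because $(\log y)^4\le5y$ for $y\ge1$.

If $A$ is split, then $A\cong\mathrm M_2(\QQ)$ and all maximal orders are conjugate to $\mathrm M_2(\ZZ)$. Choose a maximal order $R\supset R_Y$ and $x\in A^\times$ with $R_X\subset xRx^{-1}$. The elements $1,a,b,ab$ span a subgroup of index $|\det(ab-ba)|\le4T^4$ in $R$, so we may take $m=[R:R_Y]$.

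Otherwise $A$ is a division algebra. Then $a$ is not parabolic, so $|\tr a|>2$. The other embeddings of $F$ send $\tr a$ into $[-2,2]$, and therefore $F=\QQ(\tr a)$. Thus $\QQ[a]$ is a field of degree $2n$ not containing $b$. Consequently the elements $a^j$ and $a^jb$, for $0\le j<2n$, form a $\QQ$-basis $v_1,\dots,v_{4n}$ of $A$ inside $R_Y$. Equip $A\otimes_\QQ\RR$ with the maximum of the norms of its factors. This norm is submultiplicative, and $\|v_j\|\le T^{2n}$.

Let $x$ be a shortest non-zero vector of the lattice $I=R_XR_Y$, and put $m=[I:xR_Y]$. Then $mR_Xx\subset mI\subset xR_Y$, which is the required inclusion. Each class in $I/xR_Y$ has a representative $x\sum c_jv_j$ with $|c_j|\le1/2$. The open balls of radius $\|x\|/2$ around these $m$ representatives are disjoint, and they lie in a ball of radius $(4nT^{2n}+1)\|x\|/2$. Comparing volumes gives $m\le(4nT^{2n}+1)^{4n}\le(4T)^{8n^2}$.
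\end{proof}

\begin{remark}
The proof of \cite[Lemma 5.1]{J15} uses one maximal order for both $X$ and $Y$. This needs a further argument when the maximal orders of $A$ are not all conjugate. Lemma \ref{lem:orders} covers that case as well.
\end{remark}

\section{A common cover}

We return to arbitrary isogenous hyperbolic curves $X$ and $Y$ over $\Qbar$. The cover below may have large degree, but its Galois part will enter the height bound only through the logarithm of its degree.

\begin{prop}\label{prop:cover}
After possibly replacing $Y$ by its complex conjugate, there are finite \'etale morphisms $C\to X'\to X$ and $C\to Y$ of curves over $\Qbar$ such that $X'\to X$ is Galois and
\[\deg(C\to X')\le42|e(Y)|,\qquad\log\deg(X'\to X)\le(|e(X)|+2)\log2+3\cdot10^9|e(Y)|.\]
\end{prop}

\begin{proof}
We first find a normal subgroup $\Gamma$ of $\Gamma_X$ and a $\mathrm{GL}_2(\RR)$-conjugate $\Lambda$ of $\Gamma_Y$ which lie in one lattice $\Delta$. If $\Gamma_X$ is not arithmetic, (B) allows us to take $\Gamma=\Gamma_X$, $\Lambda=\Gamma_Y$, and for $\Delta$ their commensurator.

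If $\Gamma_X$ is arithmetic, take $x$ and $m$ from Lemma \ref{lem:orders}. Let $\Gamma$ be the image of $G_X\cap(1+mR_X)$ in $\PSL_2(\RR)$. As $\Gamma_X$ normalizes $G_X$ and $R_X$, this is a normal subgroup of $\Gamma_X$, of index at most $2^{|e(X)|+2}\#(R_X/mR_X)$. Let $H\subset\PSL_2(\RR)$ be the image of the norm one group of $R_Y$. It is discrete, it is normalized by $\Gamma_Y$, and it contains a subgroup of finite index in $\Gamma_Y$. Hence $\Delta=x\Gamma_YHx^{-1}$ is a lattice. It contains $\Lambda=x\Gamma_Yx^{-1}$, and it contains $\Gamma$ because $1+mR_X\subset xR_Yx^{-1}$.

In both cases $\Lambda$ uniformizes $Y$ or its complex conjugate, and (A) gives
\[[\Gamma:\Gamma\cap\Lambda]\le[\Delta:\Lambda]\le42|e(Y)|.\]
Put $X'=\Gamma\backslash\HH$ and $C=(\Gamma\cap\Lambda)\backslash\HH$. Finite \'etale covers descend from $\CC$ to $\Qbar$, and curves over $\Qbar$ which become isomorphic over $\CC$ are isomorphic. So we obtain the required morphisms over $\Qbar$.
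\end{proof}

\section{The Faltings height and Belyi maps}\label{sec:height}

Let $Y$ be a curve over $\Qbar$ with $g=g_Y\ge1$. Over a sufficiently large number field $K$, the minimal regular model $\mathcal Y$ of $\overline Y$ is semi-stable and its fibres have smooth irreducible components \cite[Chapter 10]{Liu}. Put $E=H^0(\mathcal Y,\omega_{\mathcal Y/\OO_K})$. For each $\sigma\colon K\to\CC$, give $E\otimes_\sigma\CC$ the norm defined by $\|\omega\|^2_\sigma=\frac{\ii}{2}\int_{\overline Y_\sigma(\CC)}\omega\wedge\overline\omega$. Then $h_{\Fal}(Y)=\widehat{\deg}(\det E)/[K:\QQ]$, as in \cite[Section 6]{J15}. This height is invariant under Galois conjugation, and it is $0$ in genus $0$.

Suppose that $\ell_1,\dots,\ell_g\colon E\to\OO_K$ are independent linear forms of norm at most $B$ at every $\sigma$. Their exterior product is a non-zero element of $(\det E)^\vee$ of norm at most $B^g$ at every $\sigma$. Computing the Arakelov degree with this element gives
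\begin{equation}\label{eq:slope}
h_{\Fal}(Y)\le g\log B.
\end{equation}

We shall obtain such forms by differentiating with respect to a Belyi map $t\colon\overline C\to\PP^1$. Suppose that $t$ is written as a composite of finite morphisms of curves. To a factor of degree $d$ attach the integer $d$ if the factor is Galois, and $\lcm(1,\dots,d)$ otherwise. We call the product $N$ of these integers a \emph{weight} of $t$. Note that $\deg t\le N$.

A \emph{Gauss absolute value} on $\Qbar(C)$ is one which is $p$-adic on $\Qbar$ for some prime $p$ and satisfies $|\sum c_jt^j|=\max|c_j|$ for $c_j\in\Qbar$. We write $\partial=d/dt$.

\begin{lemma}\label{lem:der}
For every Gauss absolute value and every $\phi\in\Qbar(C)$, we have $|N\partial\phi|\le|\phi|$.
\end{lemma}

\begin{proof}
Choose a number field $K$ over which $\phi$, the factors of $t$ and their covering transformations are defined. Let $M\subset L$ be the completions of $K(t)\subset K(C)$. The local degree of a factor of degree $d$ is at most $d$, and divides $d$ if the factor is Galois. Hence $k=[L:M]$ divides $N$. We have $|\partial c|\le|c|$ on $K(t)$. So $\partial$ extends by continuity to $M$, with the same bound, and then uniquely to $L$, compatibly with $\partial$ on $K(C)$. Let $\varpi\in K$ be a uniformizer; it is also a uniformizer of $M$. We may assume that $\phi\neq0$ and, after scaling by a power of $\varpi$, that $|\varpi|<|\phi|\le1$.

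Let $x_1,\dots,x_k$ be an $\OO_M$-basis of $\OO_L$, and let $y_1,\dots,y_k$ be the dual basis for the trace. The $y_i$ lie in the inverse different. This fractional ideal of $\OO_L$ does not contain $1/(k\varpi)$, whose trace is $1/\varpi$. Therefore $|ky_i|<|\varpi|^{-1}$. Moreover $\sum x_iy_i=1$, since $\Tr(\psi)=\sum\Tr(\psi x_iy_i)$ for all $\psi\in L$.

With $c_{ij}=\Tr(\phi x_iy_j)\in\OO_M$, we have
\[\phi x_i=\sum_jc_{ij}x_j,\qquad\phi y_j=\sum_ic_{ij}y_i.\]
Differentiate the first identity, multiply by $y_i$ and sum over $i$. By the second identity the terms containing the $\partial x_j$ cancel, leaving
\[\partial\phi=\sum_{i,j}(\partial c_{ij})\,x_jy_i.\]
Thus $|N\partial\phi|\le|k\partial\phi|\le|\varpi|^{-1}\le|\varpi|^{-2}|\phi|$. Taking $K$ more and more ramified makes $|\varpi|$ tend to $1$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:height}
Let $f\colon C\to Y$ be a finite \'etale morphism of hyperbolic curves over $\Qbar$, and let $t$ be a Belyi map on $C$ of weight $N$. Then
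\[h_{\Fal}(Y)\le4g_Y^2\log N.\]
\end{prop}

\begin{proof}
We may assume that $g=g_Y\ge1$. The open subset $U=t^{-1}(\PP^1\setminus\{0,1,\infty\})$ of $C$ has $|e(U)|=\deg t\le N$. Since $\deg f\le|e(C)|\le|e(U)|$ and $2g-2\le2g_C-2<|e(U)|$, we have
\begin{equation}\label{eq:small}
\deg f\le N,\qquad 2g-1\le N.
\end{equation}
Let $\zeta$ be a primitive sixth root of unity, so that $\zeta(1-\zeta)=1$, and choose $P\in U$ with $t(P)=\zeta$. Take $K$, $\mathcal Y$ and $E$ as above, with $C$, $f$, $t$ and $P$ defined over $K$. For $\omega\in E$ write $f^*\omega=u\,dt$, where $u$ is regular on $U$, and define
\[\ell_k(\omega)=N^k(\partial^{k-1}u)(P)\in K\qquad(1\le k\le2g-1).\]
A non-zero $\omega$ vanishes to order at most $2g-2$ at $f(P)$, and $f$ and $t$ are \'etale at $P$. So the $\ell_k$ have trivial common kernel, and some $g$ of them are independent. By \eqref{eq:slope}, it remains to show that each $\ell_k$ takes values in $\OO_K$ and has norm at most $N^{4g}$ at every $\sigma$.

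\emph{Finite places.} Fix a Gauss absolute value. As $\mathcal Y$ is proper, its valuation ring contains, via $f^*$, the local ring of some point $y\in\mathcal Y$. At $y$ the dualizing sheaf is generated by $dz$ for some $z\in\OO_{\mathcal Y,y}$ or, if $y$ is a node, by $dz/z$ with $z$ a local equation of one branch. In both cases $u=c\,\partial z/z$ with $|c|\le1$. Lemma \ref{lem:der} gives $|Nu|\le1$, and applying it repeatedly shows that $\phi=N^k\partial^{k-1}u$ satisfies $|\phi|\le1$.

The function $\phi$ is regular on $U$, so its monic minimal polynomial over $\Qbar(t)$ has coefficients in $\Qbar[t,1/(t(1-t))]$. Since $|\phi|\le1$ for all Gauss absolute values, the same holds for these coefficients. They therefore lie in $\overline\ZZ[t,1/(t(1-t))]$, where $\overline\ZZ$ is the ring of algebraic integers. Setting $t=\zeta$ shows that $\ell_k(\omega)=\phi(P)$ is an algebraic integer.

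\emph{Infinite places.} Fix $\sigma\colon K\to\CC$ and $\omega\in E\otimes_\sigma\CC$. The open disc $D$ of radius $1$ around $\sigma(\zeta)$ avoids $0$ and $1$, so it lifts isomorphically to a neighbourhood of $P$ in $C_\sigma(\CC)$. Expanding $u=\sum_{j\ge0}c_j(t-\sigma(\zeta))^j$ there, we find
\[\sum_{j\ge0}\frac{\pi|c_j|^2}{j+1}=\frac{\ii}{2}\int_D|u|^2\,dt\wedge d\bar t\le\deg f\cdot\|\omega\|_\sigma^2.\]
Hence the norm of $\ell_k$ is at most $N^k(k-1)!\sqrt{k\deg f}$. By \eqref{eq:small}, this is at most $N^{2k}\le N^{4g}$.
\end{proof}

\begin{remark}
We shall use the elementary Chebyshev-type estimate $\lcm(1,\dots,d)\le4^d$; even $3^d$ holds \cite{Hanson}. With it, the case $C=Y=U$ of Proposition \ref{prop:height} gives
\[h_{\Fal}(X)\le6g_X^2\deg_B(X)\]
for every curve $X$ over $\Qbar$. The corresponding bound in \cite[Theorem 1.1.1]{J14} is $13\cdot10^6g_X\deg_B(X)^5$. That theorem also bounds three other Arakelov invariants, which we do not consider.
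\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Complex conjugation preserves $g_Y$, $e(Y)$ and $h_{\Fal}(Y)$, so we may assume that there are covers $C\to X'\to X$ and $C\to Y$ as in Proposition \ref{prop:cover}. Choose a Belyi map on $X$ of degree $\deg_B(X)$. The preimage of $\PP^1\setminus\{0,1,\infty\}$ is an open subset of $X$ with Euler characteristic $-\deg_B(X)$, so $|e(X)|\le\deg_B(X)$.

The composite $\overline C\to\overline{X'}\to\overline X\to\PP^1$ is a Belyi map on $C$ whose middle factor is Galois. Its weight $N$ satisfies
\begin{align*}
\log N&\le42|e(Y)|\log4+(|e(X)|+2)\log2+3\cdot10^9|e(Y)|+\deg_B(X)\log4\\
&\le\deg_B(X)\log8+4\cdot10^9|e(Y)|.
\end{align*}
As $4\log8<9$, Proposition \ref{prop:height} gives \eqref{eq:new}. Finally, $g_Y\le|e(Y)|$ because $Y$ is hyperbolic. The right-hand side of \eqref{eq:new} is therefore at most $10^{12}|e(Y)|^3\deg_B(X)$, and \eqref{eq:old} follows.
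\end{proof}

\end{document}
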